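\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\w}{\varpi}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{C}_c^\infty}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{\textbf{A short proof of the formula for the local\\ Bump-Friedberg $L$-function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
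Let $\pi$ be an irreducible representation of $GL(n)$ over a $p$-adic field, with Langlands parameter $\phi_\pi$. Matringe showed that its two-variable Bump-Friedberg factor is $L(s+t+1/2,\phi_\pi)L(2s,\Lambda^2\circ\phi_\pi)$. We give a short proof which is independent of his two papers on the subject. The poles are read off from a module of coinvariants, and linear periods are compared with Shalika periods by Fourier analysis on one abelian unipotent group. The same comparison shows that a tempered representation of $GL(2m)$ has a twisted linear period exactly when it has a Shalika model.
\end{abstract}

\section{Introduction}

Let $\pi$ be an irreducible representation of $GL(n,F)$, where $F$ is a $p$-adic field. The local integrals $\Psi(s,t,W,\Phi)$ of Bump and Friedberg \cite{BF} have a greatest common divisor $L^{BF}(s,t,\pi)$, and the main theorem of Matringe's paper \cite{M2} is the formula
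$$L^{BF}(s,t,\pi)=L(s+t+1/2,\phi_\pi)\,L(2s,\Lambda^2\circ\phi_\pi).$$
We prove it here for every $\pi$, generic or not (Theorem \ref{equal}). We also reprove the theorem on which \cite{M2} bases it, the equivalence of twisted linear periods and Shalika models for discrete series (Theorem \ref{main}). No result of \cite{M2} or of its predecessor \cite{M1} is used.

The known proof has two parts. In \cite{M1}, distinguished generic representations are classified. This is combined with exceptional poles, asymptotic expansions of Whittaker functions and Bernstein's continuation principle to reduce the problem to discrete series, and the case $t=0$ is settled by means of \cite{KR}. In \cite{M2}, the variable $t$ is freed by the theorem on twisted periods, whose proof uses relative cuspidality, double cosets, multiplicity one and the Friedberg-Jacquet integrals. Yang \cite[Corollary 3.6]{Y} later obtained this last step for all generic representations from the theta correspondence, using \cite{G} and \cite{FSX}. Recently Jin, Liu and Sun \cite{JLS} have treated archimedean fields and $p$-adic principal series by Godement sections. They also identify the $\e$-factor, which we do not attempt. We know of no second proof of the formula for all $\pi$.

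Our proof uses none of these tools. It applies one observation twice: when a representation is filtered according to the characters of a vector group, a central element shows that most of the pieces have no homology. The first application compares linear and Shalika periods (Proposition \ref{fourier}). The second gives the rationality of the integrals, their functional equation and, for a family induced from cuspidal representations, their exact polar divisor. The general case then follows from the functional equation. Besides the general theory of $GL(n)$, we quote only two earlier facts about Shalika models, stated in Section \ref{galois}.

Several ideas are borrowed. Proposition \ref{fourier} is a higher rank form of the Kirillov model argument for $GL(2)$, for which see \cite{R} and \cite{S} over division algebras. Vanishing of homology is used to extend functionals from open orbits in \cite{BD}. Functional equations are deduced from the Bernstein-Zelevinsky filtration in \cite{JPS}, in \cite{M1} for our integrals, and in \cite{Mo} over rings. Deformation to general position is the method of \cite{CP} and \cite{M1}. Our last two steps are modelled on Sections 8 and 9 of \cite{JPS}.

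\subsection{Notations}

Fix a uniformiser $\w$ of $F$, with $|\w|=q^{-1}$, and a nontrivial character $\theta$ of $F$. Put $G_n=GL(n,F)$ and $\nu(g)=|g|=|\det g|$. For $k<n$, the group $G_k$ sits in the upper left corner of $G_n$. Let $N_n$ be the upper unitriangular group, with the character $\theta(x)=\theta(\sum x_{i,i+1})$. Let $e_1,\dots,e_n$ be the standard row vectors, and $P_n=G_{n-1}U_n$ the stabiliser of $e_n$, with unipotent radical $U_n$.

Let $H_n$ be the centraliser of $\diag(1,-1,1,\dots)$, and write $C^\sigma=C\cap H_n$. An element $h\in H_n$ has a block $h_1$ on the odd coordinates and a block $h_2$ on the even ones. The map $h\mapsto\diag(h_1,h_2)$ is a conjugation of $H_n$ onto the Levi subgroup $L_n=G_{\lceil n/2\rceil}\times G_{\lfloor n/2\rfloor}$. On either group, a character $\alpha$ of $F^*$ defines $\chi_\alpha(h)=\alpha(\det h_1/\det h_2)$. The group $H_n$ preserves the span $E_n$ of $e_n,e_{n-2},\dots$. For $n=2m$, the Shalika group $S_n$ and its character $\Theta$ are given by
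$$\Theta\left(\begin{pmatrix}I_m&x\\&I_m\end{pmatrix}\begin{pmatrix}g&\\&g\end{pmatrix}\right)=\theta(\Tr x).$$
A Shalika functional on $\pi$ is a nonzero element of $\Hom_{S_n}(\pi,\Theta)$.

Representations are smooth and complex. The product $\times$ is normalised parabolic induction. Compact induction $\ind$ and the coinvariants $V_C$, $V_{C,\psi}$ are not normalised. We put $\Delta_C(c)=|\det \mathrm{Ad}(c)|_{\mathrm{Lie}\,C}|$, and write $\HH_i(C,V)$ for the left derived functors of $V\mapsto V_C$. We use three standard facts. The first is in \cite[\S\S1, 2, 5]{BZ1}; for the others see \cite[Appendix]{C} and \cite[\S1]{BD}.

\begin{itemize}
\item[(H1)] Let $G$, a product of general linear groups, act algebraically on an $F$-vector space $U$, with finitely many orbits on its characters. A representation $V$ of $G\ltimes U$ has a $G$-filtration with one quotient $\ind_{G_\psi}^G V_{U,\psi}$ for each orbit $G\psi$. For an open orbit this is a submodule, in which $v$ corresponds to the function sending $g$ to the class of $gv$.
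\item[(H2)] (Shapiro's lemma.) If $C$ is an algebraic subgroup of such a $G$, with unipotent radical $N$, then $\HH_i(G,\ind_C^GV)\simeq\HH_i(C/N,V_N\otimes\Delta_C^{-1})$. For $i=0$ the isomorphism is integration over $C\backslash G$.
\item[(H3)] A central element $z$ of $C$ acts trivially on $\HH_i(C,V)$. So if a polynomial $f(z)$ kills $V$, then $f(1)$ kills every $\HH_i(C,V)$.
\end{itemize}
These statements are functorial, so they respect the action of any commutative ring of endomorphisms of $V$.

\subsection{Representations of Whittaker type}

Let $\delta_1,\dots,\delta_r$ be unitary discrete series of $G_{n_1},\dots,G_{n_r}$, with $\sum n_i=n$. A representation $\pi=\nu^{b_1}\delta_1\times\dots\times\nu^{b_r}\delta_r$ is said to be of Whittaker type. It has a unique Whittaker functional up to scaling, hence a space $W(\pi,\theta)$ of Whittaker functions. It is of Langlands type if the $b_i$ are real and $b_1\geq\dots\geq b_r$. Every irreducible representation is the irreducible quotient of a unique representation of Langlands type, and by definition the two share their Whittaker model and their parameter.

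The representation $\wt\pi:g\mapsto\pi({}^tg^{-1})$ is isomorphic to $\nu^{-b_r}\delta_r^\vee\times\dots\times\nu^{-b_1}\delta_1^\vee$. Its Whittaker functions for $\theta^{-1}$ are the $\wt W(g)=W(w\,{}^tg^{-1})$, with $w$ the antidiagonal permutation matrix. We write $\pi^{(a)}$ for the derivatives of \cite{BZ}, and recall the following.

\begin{itemize}
\item[(W1)] The derivative $(\pi_1\times\dots\times\pi_r)^{(a)}$ has a functorial filtration with quotients $\pi_1^{(a_1)}\times\dots\times\pi_r^{(a_r)}$, $\sum a_i=a$ \cite[4.5, 4.14]{BZ}. The top derivative of a unitary discrete series is $\C$. Each other derivative is zero or of the form $\nu^c\delta$, with $c\geq0$ and $\delta$ a unitary discrete series \cite[9.6]{Z}. A cuspidal representation has no nonzero derivative besides itself and the top one.
\item[(W2)] Let $\pi=\pi''\times\pi'$, with both factors of Whittaker type and $\pi'$ a representation of $G_k$, $0<k<n$. Given $W'\in W(\pi',\theta)$ and $\Phi\in\Sc(F^k)$, some $W\in W(\pi,\theta)$ satisfies $W(g)=W'(g)\Phi(e_kg)|g|^{(n-k)/2}$ for all $g\in G_k$ \cite[Proposition 9.1]{JPS}.
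\item[(W3)] A product of cuspidal representations $\rho_i$ is irreducible unless $\rho_j\simeq\nu\rho_i$ for some $i,j$, and it determines the $\rho_i$ up to order \cite[2.9, 4.2]{BZ}.
\end{itemize}

\subsection{Local Langlands correspondence and local factors}\label{galois}

The correspondence $\pi\mapsto\phi_\pi$ of \cite{HT} and \cite{H1} respects twists, duals and central characters. Cuspidal representations correspond to irreducible representations of the Weil group $W_F$. A unitary discrete series $\delta$ is the irreducible quotient of some $\nu^{(1-d)/2}\rho\times\dots\times\nu^{(d-1)/2}\rho$ with $\rho$ unitary cuspidal, and the representation of $W_F$ underlying $\phi_\delta$ is the sum of the parameters of these $d$ factors.

Put $\phi_i=\phi_{\delta_i}$. For $\pi$ as above, $\phi_\pi=\oplus_i|\cdot|^{b_i}\phi_i$. So, with $s_i=s+b_i$, the factor
$$L^{Gal}(s,t,\pi)=L(s+t+1/2,\phi_\pi)L(2s,\Lambda^2\circ\phi_\pi)$$
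is the product of all the factors
\begin{equation}\label{abc}
\text{(a) } L(s_i+t+1/2,\phi_i),\quad
\text{(b) } L(2s_i,\Lambda^2\circ\phi_i),\quad
\text{(c) } L(s_i+s_j,\phi_i\otimes\phi_j),\ i<j.
\end{equation}
Each is holomorphic where its argument has positive real part. For a Weil-Deligne representation $\varphi$, the ratio $L(1-s,\varphi^\vee)/L(s,\varphi)$ depends, up to a unit of $\C[q^{\pm s}]$, only on the underlying representation of $W_F$ \cite[4.1.6]{T}.

The two facts on Shalika models that we need are these.
\begin{itemize}
\item[(S1)] An irreducible representation with a Shalika functional is self-dual \cite[Theorem 1.1 and \S6.1]{JR}.
\item[(S2)] A cuspidal representation $\rho$ of $G_{2m}$ has a Shalika functional if and only if $L(s,\Lambda^2\circ\phi_\rho)$ has a pole at $0$. This is proved in \cite{JNQ} for Shahidi's factor, which equals the Galois factor by \cite{H2}.
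\end{itemize}

\section{Distinguished tempered representations}

For $0<j<n$, put $\w_j=\diag(\w I_j,I_{n-j})$, and let $J_j(\pi)$ be the unnormalised Jacquet module of $\pi$ for the standard parabolic subgroup of type $(j,n-j)$.

\begin{prop}\label{fourier}
Let $n\geq2$ and $m=\lceil n/2\rceil$. Let $\pi$ be a representation of $G_n$ of finite length, and $\alpha$ a character of $F^*$. Suppose that for $1\leq j\leq m$, the number $\alpha(\w)^jq^{-j(m-j)}$ is not an eigenvalue of $\w_j$ on $J_j(\pi)$. Then $\Hom_{L_n}(\pi,\chi_\alpha)$ is zero if $n$ is odd, and is isomorphic to $\Hom_{S_n}(\pi,\Theta)$ if $n$ is even.
\end{prop}
\begin{proof}
Let $U$ be the unipotent radical of the standard parabolic subgroup with Levi factor $L_n$. It is a space of matrices, and the $L_n$-orbits of its characters are classified by the rank $l\leq n-m$. Put $j=m-l$, and cut matrices into blocks of sizes $(j,l,l,n-m-l)$. The orbit of rank $l$ contains $\psi_j(u)=\theta(\Tr u_{23})$, where $u_{23}$ is the $(2,3)$ block. The stabiliser of $\psi_j$ is
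$$C_j=\left\{\begin{pmatrix}a&*&&\\&g&&\\&&g&*\\&&&d\end{pmatrix}\right\}\subset L_n.$$
Let $N$ be its unipotent radical. By (H1) and (H2), $\pi\otimes\chi_\alpha^{-1}$ has a filtration whose quotients have as $L_n$-homology
\begin{equation}\label{piece}
\HH_*\big(C_j/N,\ (\pi_{U,\psi_j})_N\otimes\chi_\alpha^{-1}\Delta_{C_j}^{-1}\big).
\end{equation}

Suppose $j\geq1$. The block $(1,2)$ lies in $N$, and the blocks $(1,3)$ and $(1,4)$ lie in the kernel of $\psi_j$. Hence $(\pi_{U,\psi_j})_N$ is a quotient of $J_j(\pi)$. As $J_j(\pi)$ has finite length, it is killed by a polynomial in $\w_j$ whose roots are eigenvalues of $\w_j$. Now $\w_j$ is central in $C_j/N$, and
$$(\chi_\alpha\Delta_{C_j})(\w_j)=\alpha(\w)^jq^{-j(m-j)}$$
is not one of these roots. So (\ref{piece}) vanishes in all degrees, by (H3).

By the long exact sequences, only $j=0$ contributes to $(\pi\otimes\chi_\alpha^{-1})_{L_n}$. This value does not occur for odd $n$. For even $n$, the group $C_0$ is the diagonal $G_m$, and (\ref{piece}) is $\pi_{S_n,\Theta}$ in degree $0$. It remains to take duals.
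\end{proof}

The characters of $L_{2m}$ trivial on the diagonal $G_m$ are the $\chi_\alpha$, so the next statement contains Theorem 2.1 of \cite{M2}.

\begin{thm}\label{main}
Let $n=2m$, and let $\pi$ be an irreducible representation of $G_n$ which is tempered up to a twist. For every character $\alpha$ of $F^*$, we have $\Hom_{L_n}(\pi,\chi_\alpha)\simeq\Hom_{S_n}(\pi,\Theta)$.
\end{thm}
\begin{proof}
Both spaces vanish unless the central character is trivial, so we may take $\pi$ tempered. Exchanging the two blocks of $L_n$ inverts $\alpha$, so we may assume $|\alpha(\w)|\geq1$. By Casselman's criterion, the eigenvalues of $\w_j$ on $J_j(\pi)$ have absolute value at most $q^{-j(n-j)/2}$, which is less than $q^{-j(m-j)}$. Proposition \ref{fourier} applies.
\end{proof}

\section{The local Bump-Friedberg $L$-function}

\subsection{Definition}

Let $\e_k\in\{0,1\}$ be the parity of $k$, and define a character of $H_k$ by
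$$\xi_k(h)=|h|^s\,(|h_1|/|h_2|)^{t+\e_k/2}.$$
For $\pi$ of Whittaker type, $W\in W(\pi,\theta)$ and $\Phi\in\Sc(E_n)$, the Bump-Friedberg integral is
$$\Psi(s,t,W,\Phi)=\int_{N_n^\sigma\backslash H_n}W(h)\Phi(e_nh)\xi_n(h)\,dh.$$
By the usual gauge estimate, it converges absolutely when $\re(s)$ is large in terms of $t$. Put $A=\C(q^{-t})[q^{\pm s}]$, and let $\mathcal I(\pi)$ be the $\C(q^{-t})$-span of the integrals. Translating by $H_n$ shows that it is an $A$-module. Corollary \ref{rational} below shows that it is a fractional ideal containing $1$. As in \cite{M2}, $L^{BF}(s,t,\pi)$ is its unique generator whose inverse is a polynomial in $q^{-s}$ with constant term $1$.

\subsection{The integrals in families}

Let $R=\C[q^{\pm s},q^{\pm t},q^{\pm u_1},\dots,q^{\pm u_r}]$, the ring of functions on a complex torus. It is factorial, its units are the monomials, and we write $\sim$ for equality up to a unit. The \emph{family} attached to $\delta_1,\dots,\delta_r$ is the $R[G_n]$-module
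$$\Pi=\nu^{u_1}\delta_1\times\dots\times\nu^{u_r}\delta_r,$$
induced from the space $R\otimes\delta_1\otimes\dots\otimes\delta_r$. By (W1), $\Pi^{(n)}\simeq R$. Let $\Omega:\Pi\to R$ be the projection, and put $W_v(g)=\Omega(gv)$. Coinvariants commute with specialisation. So at $u=b$ the $W_v$ give the Whittaker functions of $\nu^{b_1}\delta_1\times\dots\times\nu^{b_r}\delta_r$, with scalars extended to $\C[q^{\pm s},q^{\pm t}]$.

For $1\leq k\leq n$, call the nonzero quotients $\tau$ of $\Pi^{(n-k)}$ listed in (W1) the \emph{pieces} of $\Pi$. The central element $\w I_k$ of $H_k$ acts on $\tau\otimes\xi_k$ by a monomial
$$z_\tau=c_\tau\,q^{-ks-\e_k(t+1/2)-\sum(n_i-a_i)u_i},\qquad 0<|c_\tau|\leq1.$$
By (H3),
\begin{equation}\label{kill}
(1-z_\tau)\,\HH_*(H_k,\tau\otimes\xi_k)=0.
\end{equation}
Let $Q$ be the product of the $1-z_\tau$ over all pieces.

Put $\eta_k=\xi_k\nu^{(k-n)/2}$. Along with $\Psi_n(v\otimes\Phi)=\Psi(s,t,W_v,\Phi)$, consider
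$$\Psi_k(v)=\int_{N_k^\sigma\backslash H_k}W_v(h)\eta_k(h)\,dh\qquad(0\leq k<n).$$
In Iwasawa coordinates with diagonal part $(d_1,\dots,d_k)$, the numbers $|d_i/d_{i+1}|$ and $|d_k|$ are bounded on the support of each integrand, including for $k=n$. So the part of the support where $|h|=q^{-j}$ is compact modulo $N_k^\sigma$, and is empty for $j\ll0$. We may therefore view all these integrals in the domain $\C[q^{\pm t},q^{\pm u}]((q^{-s}))$ of formal Laurent series. In particular $\Psi=\Psi_n$ is an $R$-linear map on
$$M=(\Pi\otimes\Sc(E_n)\otimes\xi_n)_{H_n}.$$

\begin{prop}\label{chain}
There are $R$-modules $M_0=R,M_1,\dots,M_n=M$ and exact sequences
$$\HH_1(H_k,\Pi^{(n-k)}\otimes\xi_k)\to M_{k-1}\xrightarrow{\ \iota_k\ }M_k\to\HH_0(H_k,\Pi^{(n-k)}\otimes\xi_k)\to0\qquad(1\leq k\leq n).$$
The map $\Psi_k$ factors through $M_k$, and $\Psi_0$ is the identity of $R$. For suitable Haar measures, $\Psi_k\circ\iota_k=\Psi_{k-1}$.
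\end{prop}
\begin{proof}
Let $\Pi_k$ be the $P_k$-module of $(U_{k+1}\cdots U_n,\theta)$-coinvariants of $\Pi$. Put $V_n=\Pi\otimes\Sc(E_n)$, $V_k=(\Pi_{k+1})_{U_{k+1}^\sigma}$ for $k<n$, and $M_k=(V_k\otimes\eta_k)_{H_k}$. Then $M_0=\Pi_1=R$, and $\Psi_k$ factors through $M_k$.

For $1\leq k<n$, the characters of $U_{k+1}/U_{k+1}^\sigma$ form the space $E_k$, in which $\theta$ is the vector $e_k$. There are two $H_k$-orbits, those of $e_k$ and of $0$, so (H1) gives
$$0\to\ind_{P_k^\sigma}^{H_k}\Pi_k\to V_k\to\nu^{(n-k)/2}\Pi^{(n-k)}\to0.$$
This also holds for $k=n$. There the surjection is $v\otimes\Phi\mapsto\Phi(0)v$, and when $\Phi(0)=0$ the vector $v\otimes\Phi$ corresponds to the function $h\mapsto\Phi(e_nh)hv$.

We have $P_k^\sigma=H_{k-1}U_k^\sigma$. On $H_{k-1}$, its modulus is $|h_2|$ for even $k$ and $|h_1|$ for odd $k$. In both cases $\eta_k\Delta_{P_k^\sigma}^{-1}=\eta_{k-1}$. Twisting by $\eta_k$ and applying (H2) gives the required exact sequence.

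Finally, for $f\in\ind_{P_k^\sigma}^{H_k}\Pi_k$, integration in stages gives
$$\Psi_k(f)=\int_{N_k^\sigma\backslash H_k}\Omega(f(h))\eta_k(h)\,dh=\int_{P_k^\sigma\backslash H_k}\Psi_{k-1}(f(h))\eta_k(h)\,dh.$$
By the last sentence of (H2), this says that $\Psi_k\circ\iota_k=\Psi_{k-1}$.
\end{proof}

\begin{cor}\label{rational}
We have $R\subset\Psi(M)\subset Q^{-1}R$ and $Q\ker\Psi=0$. All the $\Psi_k(v)$ belong to $\Psi(M)$.
\end{cor}
\begin{proof}
By (\ref{kill}), $QM$ lies in the image of $M_0$, which $\Psi$ maps isomorphically onto $R$. The last claim follows from $\Psi_k=\Psi\circ\iota_n\circ\dots\circ\iota_{k+1}$.
\end{proof}

Let $D$ be the least common denominator of $\Psi(M)$. It divides $Q$. Let $D^{Gal}\in R$ be the inverse of the product of the factors (\ref{abc}), where now $s_i=s+u_i$. We are going to show that $D\sim D^{Gal}$.

The module $\wt\Pi:g\mapsto\Pi({}^tg^{-1})$ is the family attached to $\delta_r^\vee,\dots,\delta_1^\vee$, if we use on $R$ the variables
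$$(1/2-s,\ -1/2-t,\ -u_r,\dots,-u_1).$$
A tilde will mark the objects built from this family, these variables and $\theta^{-1}$.

\begin{prop}\label{fe}
There is an $R$-linear identification $M=\wt M$ under which $\wt D\,\wt\Psi=\e D\,\Psi$ for a unit $\e$ of $R$. In particular $\wt Q\ker\Psi=0$.
\end{prop}
\begin{proof}
Let $h_E$ be the block of $h$ acting on $E_n$, that is, $h_2$ for even $n$ and $h_1$ for odd $n$. The Fourier transform of $\Phi(\cdot\,h)$ is $|h_E|^{-1}\widehat\Phi(\cdot\,{}^th^{-1})$, and $\wt\xi_n(h)=|h_E|\xi_n(h)^{-1}$. So $v\otimes\Phi\mapsto v\otimes\widehat\Phi$ carries the action of $h$ to that of ${}^th^{-1}$, and identifies $M$ with $\wt M$.

By Corollary \ref{rational}, $M$ has rank one. Hence $\wt D\wt\Psi=\e D\Psi$ for some nonzero $\e$ in the fraction field of $R$, and $\ker\Psi=\ker\wt\Psi$. A common prime factor of the ideal $D\Psi(M)$ would divide $D$, since $1\in\Psi(M)$, and would contradict the minimality of $D$. The same holds for $\wt D\wt\Psi(M)$. So $\e$ is a unit.
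\end{proof}

\begin{LM}\label{coprime}
The elements $QD^{Gal}$ and $\wt Q\wt D^{Gal}$ of $R$ are coprime.
\end{LM}
\begin{proof}
As Laurent polynomials in $q^{-s}$, both have units as their highest and lowest coefficients, and so do their divisors. A common divisor which is not a unit would thus have a zero with $t=u_1=\dots=u_r=0$. On this line, the zeros of the first element have $\re(s)\leq0$, and those of the second have $\re(s)\geq1/2$.
\end{proof}

\subsection{Equality with the Galois factor for families}

\begin{prop}\label{cusp}
If all the $\delta_i$ are cuspidal, then $D\sim D^{Gal}$.
\end{prop}
\begin{proof}
We use the coordinates $q^{-s}$, $q^{-t}$ and $y_i=q^{-s_i}$. There is one piece $\tau_I=\times_{i\in I}\nu^{u_i}\delta_i$ for each nonempty $I\subset\{1,\dots,r\}$. With $k=\sum_{i\in I}n_i$ and $\omega_i$ the central character of $\delta_i$, its monomial is
$$z_I=q^{-\e_k(t+1/2)}\prod_{i\in I}\omega_i(\w)y_i^{n_i}.$$
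A component $Z$ of $\{z_I=1\}$ is a translate of a subtorus of codimension one. A monomial is constant on $Z$ only if its exponents are proportional to those of $z_I$. In particular:
\begin{itemize}
\item[$(*)$] a nonconstant monomial which is constant on $Z$ involves $y_i$ exactly when $i\in I$.
\end{itemize}
So $Z$ determines $I$, and $Q$ is squarefree.

The $\phi_i$ are irreducible, so by Schur's lemma the factors (\ref{abc}) have simple poles. Factor (a) has a pole only if $n_i=1$, factor (b) only if $n_i$ is even, and factor (c) only if $n_i=n_j$. Taking determinants, these poles lie on $z_{\{i\}}=1$ in cases (a) and (b), and on $z_{\{i,j\}}=1$ in case (c). Thus $D^{Gal}$, like $D$, divides $Q$. We fix $I$ and $Z$, with prime ideal $\p$, and must show that $D\in\p$ if and only if $D^{Gal}\in\p$.

\medskip
\noindent\emph{From poles to periods.} By Lemma \ref{coprime}, $\wt Q\notin\p$, so $\Psi$ is injective on $M_\p$ by Proposition \ref{fe}. By (\ref{kill}), the homology of every piece other than $\tau_I$ vanishes after localisation at $\p$. Proposition \ref{chain} then shows that $\iota_j$ becomes an isomorphism for $j\neq k$, and that
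$$(\Psi(M)/R)_\p\simeq T_\p,\qquad T=(\tau_I\otimes\xi_k)_{H_k}.$$
So $D\in\p$ if and only if $T_\p\neq0$. As $1-z_I$ kills $T$ and generates $\p R_\p$, the module $T_\p$ is the generic fibre of $T/\p T$.

Call a point of $Z$ \emph{very general} if it avoids a suitable countable union of proper closed subvarieties. By Baire's theorem, such points are dense in the complex topology. The $R/\p$-module $T/\p T$ is countably generated. Its quotient by the span of a maximal independent subset is torsion, so it becomes free once countably many nonzero elements are inverted. Hence its fibre at a very general point is nonzero if and only if $T_\p\neq0$. The dual of the fibre at $x\in Z$ is
$$\Hom_{H_k}(\pi_x,\chi_\alpha),\qquad \pi_x=\times_{i\in I}\,\nu^{s_i}\delta_i,\quad\alpha=|\cdot|^{-t-\e_k/2}.$$
It remains to show that, for very general $x$, this space is nonzero exactly when $D^{Gal}\in\p$.

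\medskip
\noindent\emph{Determination of the periods.} If $k=1$, then $I=\{i\}$, and both conditions say that the character $\nu^{s_i+t+1/2}\delta_i$ is trivial on $Z$.

Let $k\geq2$ and $1\leq j\leq\lceil k/2\rceil$, so that $j<k$. By the geometric lemma \cite[2.12]{BZ}, the eigenvalues of $\w_j$ on $J_j(\pi_x)$ are fixed multiples of the $\prod_{i\in I'}y_i^{n_i}$, for $I'\subset I$ with $\sum_{i\in I'}n_i=j$. Here $\emptyset\neq I'\neq I$, so by $(*)$ the monomial $q^{-jt}\prod_{i\in I'}y_i^{n_i}$ is not constant on $Z$. Therefore Proposition \ref{fourier} applies at very general $x$. If $k$ is odd, there is no period, and we saw above that $D^{Gal}\notin\p$. If $k$ is even, there is a period exactly when $\pi_x$ has a Shalika functional. For $I=\{i\}$, by (S2), this means that $Z$ is a pole of (b), as required.

Suppose finally that $k$ is even and $|I|\geq2$. For given cuspidal $\rho$ and $\rho'$, the relation $\nu^c\rho\simeq\rho'$ allows only finitely many values of $q^{-c}$. By $(*)$, no ratio $y_i/y_j$ with $i\neq j$ can be constant on $Z$ unless $I=\{i,j\}$, and then its exponents are still not proportional to those of $z_I$. So $\pi_x$ is irreducible for very general $x$, by (W3). If it has a Shalika functional, then by (S1) and (W3) there are $i\leq j$ in $I$ with
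\begin{equation}\label{dual}
\nu^{s_j}\delta_j\simeq(\nu^{s_i}\delta_i)^\vee.
\end{equation}
As $x$ is very general, $y_iy_j$ must be constant on $Z$. Then $I=\{i,j\}$ by $(*)$, and (\ref{dual}) says that $Z$ is a pole of (c).

Conversely, if $D^{Gal}\in\p$, then $Z$ is a pole of (c). So $I=\{i,j\}$ with $i<j$, and $\pi_x\simeq\nu^{s_i}\delta_i\times\nu^{-s_i}\delta_i^\vee$ on $Z$, with $s_i$ arbitrary. Take $x$ very general with $\re(s_i)$ large. Let $\lambda:\delta_i\otimes\delta_i^\vee\to\C$ be the natural pairing, and for $f\in\pi_x$ consider the integral over $n_i\times n_i$ matrices
$$\int\lambda\left(f\begin{pmatrix}0&I_{n_i}\\I_{n_i}&Y\end{pmatrix}\right)\theta(-\Tr Y)\,dY.$$
The coefficients of $\delta_i$ are bounded. So this integral is dominated by the standard intertwining integral of the spherical vector induced from the character $\nu^{\re(s_i)}\otimes\nu^{-\re(s_i)}$, and it converges. Translating and conjugating $Y$ shows that it is $(S_k,\Theta)$-equivariant. It is nonzero on suitable $f$ supported in the open cell. So $\pi_x$ has a Shalika functional.
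\end{proof}

\begin{prop}\label{family}
For every family, $D\sim D^{Gal}$.
\end{prop}
\begin{proof}
Write $\delta_i$ as a quotient of $\nu^{(1-d_i)/2}\rho_i\times\dots\times\nu^{(d_i-1)/2}\rho_i$. Let $\Pi'$ be the cuspidal family in which each $\rho_i$ is repeated $d_i$ times. Specialise its variables to $u_i+(1-d_i)/2,\dots,u_i+(d_i-1)/2$. The resulting $R[G_n]$-module maps onto $\Pi$. On top derivatives this map is a surjection $R\to R$, hence a bijection, so the two modules have the same Whittaker functions.

We may therefore specialise the identity of Proposition \ref{fe} for $\Pi'$, whose denominators are given by Proposition \ref{cusp}. They remain nonzero, being Euler polynomials in $q^{-s}$ or $q^s$. Up to a unit, we find that $\wt\Psi/\Psi$ is the product of the ratios $L(1-c,\varphi^\vee)/L(c,\varphi)$, where $L(c,\varphi)$ runs through (\ref{abc}) with each $\phi_i$ replaced by its underlying representation of $W_F$. By Section \ref{galois}, this replacement changes the product only by a unit. Hence
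$$D/\wt D\ \sim\ \wt\Psi/\Psi\ \sim\ D^{Gal}/\wt D^{Gal}.$$
Both outer fractions are in lowest terms, by Lemma \ref{coprime}.
\end{proof}

Specialising $u$ in Propositions \ref{fe} and \ref{family}, we obtain the functional equation.

\begin{cor}\label{FE}
Let $\pi$ be of Langlands type. There is a unit $\e(s,t,\pi,\theta)$ of $\C[q^{\pm s},q^{\pm t}]$ such that, for all $W$ and $\Phi$,
$$\frac{\Psi(1/2-s,-1/2-t,\wt W,\widehat\Phi)}{L^{Gal}(1/2-s,-1/2-t,\wt\pi)}=\e(s,t,\pi,\theta)\,\frac{\Psi(s,t,W,\Phi)}{L^{Gal}(s,t,\pi)}.$$
Both sides belong to $\C[q^{\pm s},q^{\pm t}]$.
\end{cor}

\begin{rem}
The arXiv text of \cite{M2} prints $1-s$ in place of $1/2-s$. The latter is forced by the equivariance computed in Proposition \ref{fe}, and agrees with \cite{JLS}.
\end{rem}

\subsection{Equality with the Galois factor for irreducible representations}

It remains to see that no pole is lost when a family is specialised at a point of Langlands type.

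\begin{thm}\label{equal}
For every $n\geq1$ and every irreducible representation $\pi$ of $G_n$,
$$L^{BF}(s,t,\pi)=L(s+t+1/2,\phi_\pi)\,L(2s,\Lambda^2\circ\phi_\pi).$$
\end{thm}
\begin{proof}
Replace $\pi$ by the representation $\nu^{b_1}\delta_1\times\dots\times\nu^{b_r}\delta_r$ of Langlands type above it. By Corollary \ref{FE}, $L^{Gal}(s,t,\pi)^{-1}\mathcal I(\pi)$ is a nonzero ideal of the principal ring $A$. Let $B$ be a generator. We show by induction on $r$ that $B$ is a unit. This suffices, as $1/L^{BF}$ and $1/L^{Gal}$ are both polynomials in $q^{-s}$ with constant term $1$.

Let $\pi'=\nu^{b_2}\delta_2\times\dots\times\nu^{b_r}\delta_r$. If $r>1$, then by (W2) every integral $\Psi(s,t,W',\Phi)$ of $\pi'$ is an integral $\Psi_{n-n_1}$ of $\pi$, so it lies in $\mathcal I(\pi)$ by Corollary \ref{rational}. By induction, $L^{Gal}(s,t,\pi')\in\mathcal I(\pi)$. If $r=1$, this holds with $L^{Gal}(s,t,\pi')=1$. In both cases $B$ divides the inverse of
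$$L(s+t+1/2+b_1,\phi_1)\,L(2s+2b_1,\Lambda^2\circ\phi_1)\prod_{j>1}L(2s+b_1+b_j,\phi_1\otimes\phi_j).$$
So a prime factor of $B$ is, up to a unit, of one of two kinds:
$$1-q^{c-(s+t+1/2)}\ \text{ with }\re(c)\leq-b_1,\qquad 1-q^{c/2-s}\ \text{ with }\re(c)\leq-b_1-b_r.$$
The prime determines its kind and $\re(c)$.

By Corollary \ref{FE}, $B$ also generates the ideal attached to $\wt\pi$ in the variables $(1/2-s,-1/2-t)$. This change of variables preserves the two kinds and replaces $c$ by $1-c$. As $\wt\pi$ is of Langlands type, with exponents $-b_r\geq\dots\geq-b_1$, the same argument gives $1-\re(c)\leq b_r$ for the first kind, and $1-\re(c)\leq b_r+b_1$ for the second. Adding the inequalities, we get $1\leq b_r-b_1\leq0$ in the first case and $1\leq0$ in the second. So $B$ has no prime factor.
\end{proof}

\end{document}
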